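# The local Grothendieck–Riemann–Roch theorem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=A((t_1))\cdots((t_n))$. Regarding $R$-modules as $n$-Tate objects over $A$ gives an index map $K(R)\to\Sigma^nK(A)$, equivariant under all continuous changes of coordinates. We prove that it satisfies the Grothendieck–Riemann–Roch theorem, equivariantly and at the level of spectra, for every $n$ and every ring $A$ in which some prime is invertible. In weight one this computes the determinantal $n$-gerbe as the residue of $[\mathrm{ch}\cdot\mathrm{Td}]_{n+1}$, the algebraic form of a prediction of Kapranov and Vasserot. In characteristic zero we prove the same theorem for the punctured formal $d$-disc and its derived automorphism group.

## 1. Introduction

Kapranov and Vasserot [KV] computed the determinantal gerbe of a vector bundle on a constant family of formal circles. They predicted [KV, (0.5)] that a family with fibres of real dimension $n$ carries a determinantal $n$-gerbe, whose class is the fibre integral of $[\mathrm{ch}(E)\mathrm{Td}]_{n+1}$.

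The algebraic model of a real $n$-torus is $R_n(A)=A((t_1))\cdots((t_n))$. Non-constant families are glued by the group $G(A)$ of continuous $A$-algebra automorphisms of $R_n(A)$. These need not preserve the power series subring; an example is $t\mapsto t+\varepsilon t^{-1}$ with $\varepsilon$ nilpotent. So a family need not bound a family of discs, and the classical Riemann–Roch theorem does not apply to it.

### Previous results

- [KV] treats constant families with $n=1$ over $\mathbb C$. No Todd class appears.
- Osipov [Os] treats line bundles with $n=1$ over $\mathbb Q$, allowing all coordinate changes. He expresses the twelfth power of the determinantal extension by a local form of Deligne's formula.
- For general $n$ the index comes from the delooping theorem of Saito and Hennion [Sa, He]. Its values on commuting units are higher Contou-Carrère symbols [OZ, GO1, BGW].
- In higher dimensions the Riemann–Roch formula is known in Lie algebra cohomology in characteristic zero. Bressler, Kapranov, Tsygan and Vasserot [BKTV] treat smooth manifolds. For the punctured $d$-disc, Faonte, Hennion and Kapranov [FHK] treat currents, and Gui and Williams [GW] recently added vector fields and the Todd class.

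To my knowledge, the algebraic formula with its Todd class was known for groups only in dimension one, rank one and characteristic zero, and only for the determinant. We remove all four restrictions.

### Results

Fix a prime $p$. Put $k=\mathbb Z[1/p]$ and $\Lambda=\mathbb Z[1/p(p-1)]$. Let $K$ denote nonconnective K-theory.

Let $\mathcal X$ be the category of pairs $(A,R)$, where $A$ is a commutative $k$-algebra and $R$ is a topological $A$-algebra isomorphic to $R_n(A)$, with no isomorphism chosen. Morphisms are base changes. Thus $\mathcal X$ is the Grothendieck construction of $A\mapsto \mathrm BG(A)$, and "natural on $\mathcal X$" means natural in $A$ and coherently $G(A)$-equivariant.

Let $\Omega=\bigoplus R\,dt_j$ be the module of continuous differentials, and $\Theta$ its dual. The index, recalled in §2, is a natural map
$$I:K(R)\to\Sigma^nK(A).$$
Let $\psi^p$ be the Adams operation, realized on spectra in §3. Let $\theta^p$ be the multiplicative class with $\theta^p(L)=1+L+\dots+L^{p-1}$ for line bundles $L$.

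**Theorem A (local Adams–Riemann–Roch).** *With coefficients in $\Lambda$, there is a homotopy of maps of spectra, natural on $\mathcal X$,*
$$\psi^p I(x)\simeq I\big(\theta^p(\Omega)^{-1}\,\psi^px\big).$$

Write $K_{\mathbb Q}=\bigoplus_jK^{(j)}$ for the weight decomposition, with projections $\mathrm{ch}_j$. Define
$$\mathrm{Res}:K^{(n+j)}(R)\to\Sigma^nK^{(j)}(A)$$
to be the corresponding component of $I$. In any fixed coordinates it is the iterated boundary map. Equivariantly, $I$ has other components too, and the next theorem determines all of them.

**Theorem B (local Grothendieck–Riemann–Roch).** *For every $j$, naturally on $\mathcal X$,*
$$\mathrm{ch}_j\,I(x)\simeq \mathrm{Res}\ \mathrm{ch}_{n+j}\big(\mathrm{Td}(\Theta)\,x\big).$$

For a prestack $S$ over $k$, put $H^a(S,\mathbb Q(j))=\pi_{2j-a}\lim_{\operatorname{Spec}A\to S}K^{(j)}(A)$. Take a family $S\to\mathrm BG$ and a vector bundle $E$ on it, meaning a compatible system of finite projective $R$-modules. Theorem B gives
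$$\mathrm{ch}_j\,I(E)=\mathrm{Res}\,[\mathrm{ch}(E)\,\mathrm{Td}(\Theta)]_{n+j}\quad\text{in } H^{2j+n}(S,\mathbb Q(j)).$$
By Zariski descent for $K(A)$, this extends to locally trivial families. The case $j=1$ is the predicted formula. It applies, for example, to the determinantal anomaly of the $n$-fold loop space of a smooth affine variety, equivariantly under reparametrization.

Over artinian rings we obtain an identity in ordinary group cohomology.

**Theorem C (the determinantal $n$-gerbe).** *Let $A$ be an artinian local ring of any characteristic. Let $R=R_n(A)$, $E=R^N$ and $\mathcal G=GL_N(R)\rtimes G(A)$. The determinantal class satisfies*
$$[\mathrm{Det}]=\mathrm{CC}_n\,[\mathrm{ch}(E)\,\mathrm{Td}(\Theta)]_{n+1}\quad\text{in }H^{n+1}(\mathcal G,A^\times\otimes\mathbb Q).$$
*Here characteristic classes of degree $i$ lie in $H^i(\mathcal G,K_i(R)_{\mathbb Q})$, and $\mathrm{CC}_n:K_{n+1}(R)\to A^\times$ is the higher Contou-Carrère symbol.*

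For $n=1$ the bracket is $\mathrm{ch}_2(E)+\frac12c_1(E)c_1(\Theta)+\frac N{12}c_1(\Theta)^2$, which specializes to the expressions of [KV] and [Os].

**Theorem D (the punctured disc).** *Let $d\ge2$ and $p=2$. Let $A$ range over connective commutative dg $\mathbb Q$-algebras. Let $R=R\Gamma(\operatorname{Spec}A[[t_1,\dots,t_d]]\smallsetminus V(t),\mathcal O)$, and let $G(A)$ be its space of automorphisms as a Tate algebra. Then the index $I:K(R)\to\Sigma K(A)$ satisfies Theorem A. On $K(\tau_{\ge0}R)$, and so for vector bundles,*
$$\mathrm{ch}_j\,I(x)\simeq\mathrm{Res}\ \mathrm{ch}_{d+j}(\mathrm{Td}(\Theta)\,x)$$
*naturally and $G$-equivariantly, where $\mathrm{Res}$ is the component of $I$ lowering weight by $d$.*

This is a counterpart, for groups and in all weights, of the Riemann–Roch theorem of [GW]. We do not compare with their explicit Lie cocycles. Also, Theorems B and C have rational coefficients, whereas [KV] and [Os] have sharper denominators in their cases.

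### Method

We use Atiyah's description of $\psi^p$ by cyclic tensor powers [At], and Nori's idea of deriving Riemann–Roch by localizing to the diagonal [No, Kö]. These do not apply directly, because tensor powers of $n$-Tate objects are not $n$-Tate.

The new step is to let the coordinates of finitely many charts act at once, through a polynomial ring. Over that ring the lattices generate categories that are independent of the chart, and their relative tensor powers are again Tate. The category of choices of charts is contractible, and this gives the equivariance.

**Conventions.** Categories are $\infty$-categories and tensor products are derived. Stable categories and their Verdier quotients are idempotent complete. We write $\langle X\rangle$ for the thick subcategory generated by $X$. Over a polynomial ring, relative tensor products and mapping spectra are computed by finite Koszul complexes from those over the subring generated by any subset of the variables.

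## 2. Tate objects and coordinate changes

Call a square of thick subcategories $\mathcal D\subset\mathcal P,\mathcal N\subset\mathcal L$ *excisive* if $\mathcal P$ and $\mathcal N$ generate $\mathcal L$, and every map from an object of $\mathcal P$ to an object of $\mathcal N$ factors through $\mathcal D$.

**Lemma 1.** *For an excisive square, $\mathcal P/\mathcal D\to\mathcal L/\mathcal N$ is an equivalence.*

*Proof.* Let $X\to M$ have cone in $\mathcal N$, with $M\in\mathcal P$. The map from $M$ to the cone factors through some $D\in\mathcal D$, so $\mathrm{fib}(M\to D)\to M$ factors through $X$. By the calculus of fractions, the functor is full. A map in $\mathcal P$ that factors through $\mathcal N$ factors through $\mathcal D$, so the functor is faithful. Its image generates. ∎

The square of K-theory spectra is therefore cocartesian. It has a boundary map $K(\mathcal L)\to\Sigma K(\mathcal D)$, natural for all maps of cocartesian squares of spectra.

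### 2.1. The index

Let $\mathrm{Ind}$ and $\mathrm{Pro}$ denote sequential ind- and pro-objects. Put $\mathcal V_0=\mathrm{Perf}(A)$ and $\mathcal V_i=\mathrm{Ind}\,\mathrm{Pro}(\mathcal V_{i-1})$. These form an increasing chain of stable symmetric monoidal categories. Let $\mathcal V$ be the presentable ind-completion of $\mathcal V_n$, and let $\Gamma=\mathrm{Hom}_{\mathcal V}(1,-)$. Define
$$T_0=\mathcal V_0,\qquad T_i^+=\mathrm{Pro}(T_{i-1}),\qquad T_i^-=\mathrm{Ind}(T_{i-1}),\qquad T_i=\langle T_i^+,T_i^-\rangle\subset\mathcal V_i.$$

A map from a pro-object to a formal colimit factors through one term of the colimit. So $T_{i-1}\subset T_i^+,T_i^-\subset T_i$ is excisive. Since $K(T_i^\pm)=0$ by the Eilenberg swindle, the boundary maps give the equivalence $\partial_T:K(T_n)\simeq\Sigma^nK(A)$ of [Sa, He].

Let $\mathbf o=\text{“}\lim\text{”}A[t]/t^m$ and $\mathbf r=\mathbf o[t^{-1}]$. These are commutative algebras in $\mathcal V_1$. Let $\iota_i:\mathcal V_1\to\mathcal V_i$ be $\mathrm{Ind}\,\mathrm{Pro}$ of the inclusion $\mathcal V_0\subset\mathcal V_{i-1}$. Put
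$$\mathbf O_0=\mathbf R_0=1,\qquad \mathbf O_i=\mathbf R_{i-1}\otimes\iota_i\mathbf o,\qquad\mathbf R_i=\mathbf R_{i-1}\otimes\iota_i\mathbf r.$$
By induction, $\mathbf O_i\in T_i^+$, $\mathbf R_i/\mathbf O_i\in T_i^-$ and $\mathbf R_i\in T_i$.

For $M\in\mathcal V_{i-1}$ we have
$$\Gamma(M\otimes\iota_i\mathbf r^{\otimes r})=\Gamma(M)[[s_1,\dots,s_r]][(s_1\cdots s_r)^{-1}].$$
Hence $\Gamma(\mathbf R_i^{\otimes r})$ is an ordinary ring, and $\Gamma(\mathbf R_i)=R_i:=R_i(A)$. Likewise $\Gamma(\mathbf O_i)=O_i:=R_{i-1}[[t_i]]$. We put $O_0=A$.

**Lemma 2.** *The algebras $\mathbf O_i$ and $\mathbf R_i$ are idempotent over $A[t_1,\dots,t_i]$: multiplication from the relative tensor square is an equivalence.*

*Proof.* The exact sequences
$$0\to A[t,s]/(t,s)^{m-1}\xrightarrow{t-s}A[t,s]/(t,s)^m\to A[t]/t^m\to0$$
give $\mathbf o\otimes_{A[t]}\mathbf o=\mathbf o$. Inverting $t$ and $s$ gives the same for $\mathbf r$. Now apply the $\iota_j$ and take tensor products. ∎

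In particular, an algebra map out of $\mathbf O_i$ or $\mathbf R_i$ is determined, up to contractible choice, by its restriction to the polynomial ring.

By Lemma 3 below, $G(A)=\mathrm{Aut}(\mathbf R_n)$. So each $(A,R)\in\mathcal X$ functorially determines an algebra $\mathbf R\in T_n$. The *index* is the composite
$$I:K(R)\xrightarrow{-\otimes_R\mathbf R}K(T_n)\xrightarrow{\partial_T}\Sigma^nK(A).$$

In fixed coordinates, $I$ is the iterated boundary map. Indeed, since $\mathbf R_i/\mathbf O_i\in T_i^-$, tensoring with $\mathbf O_i$ and $\mathbf R_i$ maps the localization sequence
$$\mathrm{Perf}(O_i\text{ on }t_i)\to\mathrm{Perf}(O_i)\to\mathrm{Perf}(R_i)$$
to $T_{i-1}\to T_i^+\to T_i/T_i^-$. On the first term the natural map $M\otimes_{R_{i-1}}\mathbf R_{i-1}\to M\otimes_{O_i}\mathbf O_i$ is an equivalence, as one checks on the generator $O_i/t_i$.

### 2.2. Coordinate changes

Order exponents lexicographically, with that of $t_n$ dominant. Let $R^+\subset R_n$ be the subring of series whose exponents are all $\ge0$ in this order. Setting $t_n,\dots,t_{i+1}$ to zero in turn gives ring maps $\pi_i:R^+\to O_i$.

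Call $(\varphi_1,\dots,\varphi_n)$ *regular* if, after decomposing $A$ into a finite product,
$$\varphi_j=a_j\,t_1^{m_{j1}}\cdots t_{j-1}^{m_{j,j-1}}\,t_j\,(1+h_j),$$
with $a_j\in A^\times$, $m_{jl}\in\mathbb Z$, and all exponents of $h_j$ positive. We write $\equiv$ for congruence modulo nilpotent elements.

We use the following theorem of Gorchinskiy and Osipov ([GO2, Theorem 4.7 and §6], with the description of units in [GO1]): *the map $g\mapsto(g(t_j))_j$ is a bijection from $G(A)$ onto the set of tuples congruent to a regular tuple.*

**Lemma 3.**

(a) *A regular tuple $\varphi$ defines an automorphism $\alpha$ of $\mathbf O_n$ and of $\mathbf R_n$, with $\alpha(R^+)=R^+$. Moreover $\pi_i\alpha=\alpha_i\pi_i$, where $\alpha_i$ is defined by the regular tuple $(\pi_i\varphi_j)_{j\le i}$.*

(b) *$G(A)=\mathrm{Aut}(\mathbf R_n)$. Two automorphisms that are congruent on the $t_j$ are congruent on all of $R_n$.*

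*Proof.* The substitution $t\mapsto t+y$ defines algebra maps $\mathbf o\to\mathbf o[y]/y^m$ and $\mathbf r\to\mathbf r[y]/y^m$. Tensoring these Taylor expansions gives the following.

(∗) If $f:\mathbf R_i\to\mathbf C$ is an algebra map with $\Gamma(\mathbf C)$ discrete, and $\epsilon_j\in\Gamma(\mathbf C)$ are nilpotent, then there is an algebra map with $t_j\mapsto f(t_j)+\epsilon_j$. It is congruent to $f$ on $R_i$.

(a) We use induction on $n$. Apply (∗) to $\alpha_{n-1}$ followed by $\mathbf R_{n-1}\to\mathbf R_{n-1}[t_n]/t_n^m$, and send $t_n$ to $\varphi_n$. This gives an endomorphism of $\mathbf R_{n-1}[t_n]/t_n^m$ with $t_j\mapsto\varphi_j$ for all $j$. It is triangular in the powers of $t_n$, and its diagonal entries are unit multiples of $\alpha_{n-1}$. So it is invertible.

By Lemma 2 these automorphisms are compatible as $m$ varies, so they define $\alpha$ on $\mathbf O_n$. It extends to $\mathbf R_n$ because $\varphi_n/t_n\in O_n^\times$. The remaining claims follow because $\alpha$ reduces to $\alpha_{n-1}$ modulo $t_n$.

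(b) Iterated ind-pro systems of finite free modules form an ordinary full subcategory of $\mathcal V_n$. Evaluating their limits and colimits in linearly topologized modules sends $\mathbf R_n$ to $R_n$ with its usual topology. So endomorphisms of $\mathbf R_n$ act continuously on $R_n$, and they act faithfully by Lemma 2. By (a), (∗) and the quoted theorem, every element of $G(A)$ arises in this way, and so does its inverse. The last claim follows from (∗) and uniqueness. ∎

## 3. The cyclic power operation

Let $C_p\rtimes W\subset\Sigma_p$ be the normalizer of the cyclic group $C_p$, where $W=\mathbb F_p^\times$. Let $\rho=k^p$ be the permutation representation, and $H=\ker(k^p\to k)$. As a class of $C_p$-representations, $\rho^2=p\rho$. So $e=1-\rho/p$ is idempotent.

For a small stable $k$-linear category $\mathcal C$ with a $\Sigma_p$-action, define
$$K^\Phi(\mathcal C)=\big(K(\mathcal C^{hC_p})_\Lambda[e^{-1}]\big)^{hW}.$$
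This functor is lax symmetric monoidal.

Since $p\in k^\times$, every equivariant object is a summand of an induced one, so $\mathcal C^{hC_p}\simeq\mathcal C_{hC_p}$. Also $|W|\in\Lambda^\times$. Hence $K^\Phi$ preserves filtered colimits and sends equivariant Verdier sequences to fibre sequences. It vanishes on a finite product whose factors $C_p$ permutes freely, because $\rho$ acts there as $p$.

**Lemma 4.** *If the action is trivial, then $K(\mathcal C)_\Lambda\to K^\Phi(\mathcal C)$ is an equivalence. Under it, the universal bundle $E$ on $\mathrm BGL_N$ satisfies*
$$\lambda_{-1}(E\otimes H):=\sum_r(-1)^r[\wedge^r(E\otimes H)]=\theta^p(E).$$
*In particular $\lambda_{-1}(H^{\oplus m})=p^m$.*

*Proof.* We have $k[C_p]=k\times k[\zeta_p]$, where $k[\zeta_p]$ is free and $W$-Galois over $k$. By the transfer, the $W$-invariants of $K_*(\mathcal C^{hC_p})_\Lambda$ are
$$K_*(\mathcal C)_\Lambda\cdot1\ \oplus\ K_*(\mathcal C)_\Lambda\cdot\rho.$$
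Inverting $e$ kills exactly the second summand.

For $0<r<p$, the representation $\wedge^r\rho=\wedge^rH\oplus\wedge^{r-1}H$ is free over $k[C_p]$. So $[\wedge^rH]=(-1)^r$ in $K^\Phi$ for $0\le r<p$. This proves the formula for line bundles and their sums. The general case follows because $K_0(\mathrm BGL_N)$ injects into $K_0$ of the classifying stack of the diagonal torus. ∎

We use this equivalence from now on without comment. In the next lemma tensor powers are taken over $k$. The argument is the categorical analogue of the exactness of $X\mapsto(X^{\otimes p})^{tC_p}$ [NS].

**Lemma 5.** *The functor $\mathcal C\mapsto K^\Phi(\mathcal C^{\otimes p})$ is lax symmetric monoidal, preserves filtered colimits, and sends Verdier sequences to fibre sequences.*

*Proof.* Only the last claim needs proof. Let $\mathcal A\to\mathcal B\to\mathcal C$ be a Verdier sequence. Let $\mathcal B_r\subset\mathcal B^{\otimes p}$ be generated by the pure tensors with at least $r$ factors in $\mathcal A$. We claim that
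$$\mathcal B_r/\mathcal B_{r+1}\simeq\prod_{U\subset\{1,\dots,p\},\ |U|=r}\mathcal A^{\otimes U}\otimes\mathcal C^{\otimes U^c}.$$

Let $L$ be the localization of the ind-completion of $\mathcal B$ away from $\mathcal A$. Take $X=\bigotimes X_j$ with $X_j\in\mathcal A$ for $j\in U$. Let $X'$ be obtained by applying $L$ to the factors outside $U$. The fibre of $X\to X'$ lies in the localizing subcategory generated by $\mathcal B_{r+1}$. Also, $X'$ is right orthogonal to every pure tensor with a factor in $\mathcal A$ at a position outside $U$. So maps to $X$ in the quotient are maps to $X'$, and the Künneth formula gives the claim.

For $0<r<p$, the group $C_p$ permutes the factors of the product freely. So only $\mathcal A^{\otimes p}$ and $\mathcal C^{\otimes p}$ contribute to $K^\Phi$. ∎

K-theory is initial among functors on small stable categories with these three properties [BGT2]. Apply this to $\mathcal C\mapsto K^\Phi((\mathcal C\otimes\mathrm{Perf}\,k)^{\otimes p})$, and compose with the action of $\mathrm{Perf}\,k$. For $k$-linear $\mathcal C$ we obtain a natural multiplicative map
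$$P:K(\mathcal C)\to K^\Phi(\mathcal C^{\otimes p}).$$
By naturality and unitality, $P[M]=[M^{\otimes p}]$.

If $\mathcal C$ is symmetric monoidal, we compose $P$ with multiplication $\mathcal C^{\otimes p}\to\mathcal C$. This gives a natural ring endomorphism $\psi$ of $K(\mathcal C)_\Lambda$.

**Lemma 6.** *For a commutative $k$-algebra $A$, the map $\psi$ induces the usual Adams operation $\psi^p$ on every $K_m(A)_\Lambda$.*

*Proof.* For a line bundle, $\psi[L]=[L]^p$. By restriction to the torus, $\psi=\psi^p$ on $K_0(\mathrm BGL_N)$. This settles $m=0$. It also identifies the composites $\mathrm BGL_N(A)\to\Omega^\infty K(A)_\Lambda$ with those that define $\psi^p$ on the plus construction [Kr], which settles $m>0$.

For $m<0$, the operation $\psi^p$ is determined by the injections $K_m(A)\to K_{m+1}(A[u^{\pm1}])$, $x\mapsto x\{u\}$, and the rule $\psi^p(x\{u\})=p\,\psi^p(x)\{u\}$. The map $\psi$ obeys this rule because it is multiplicative. ∎

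This $\psi$ is the operation $\psi^p$ of Theorem A.

## 4. Proof of Theorem A

All spectra in this section have coefficients in $\Lambda$.

### 4.1. Adding charts

A *chart* of $(A,R)$ is an isomorphism $c:\mathbf R\to\mathbf R_n$. Let $\mathcal X'$ be the category of objects of $\mathcal X$ equipped with a nonempty finite family of charts $(c_a)_{a\in J}$. A morphism is a base change followed by reindexing along a map $J'\to J$.

The functor $q:\mathcal X'\to\mathcal X$ is a cocartesian fibration. Its fibres are nonempty and have binary products, so they are weakly contractible. Left Kan extension along $q$ is the colimit over the fibres, so $q_!q^*\simeq\mathrm{id}$. Thus $q^*$ is fully faithful on functors to spectra. **It suffices to construct the homotopy on $\mathcal X'$.**

To an object of $\mathcal X'$ attach the polynomial ring and the algebra map
$$B=A[x_{a,j}:a\in J,\ 1\le j\le n],\qquad\beta:B\to R,\quad x_{a,j}\mapsto c_a^{-1}(t_j).$$
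Put $B_a=A[x_{a,1},\dots,x_{a,n}]$. The category $\mathrm{Mod}_B(\mathcal V)$ is functorial on $\mathcal X'$, by base change in $A$ and restriction of scalars in $J$.

### 4.2. Categories of lattices

**Lemma 7.** *Let $M$ be a module over a commutative algebra $\mathbf C$ in $\mathcal V$. Let $\mu,\mu':B\to C=\Gamma(\mathbf C)$ be $A$-algebra maps whose values on the variables differ by nilpotents of $\pi_0C$. Then the resulting $B$-modules satisfy $\langle M_\mu\rangle=\langle M_{\mu'}\rangle$.*

*Proof.* Over $C\otimes_AB$, the module $C_\mu$ is the Koszul complex of the elements $x-\mu(x)$. The elements $x-\mu'(x)$ are nilpotent in the algebra $C_\mu$. An object lies in the thick subcategory generated by the cone of any of its nilpotent endomorphisms. Hence
$$C_\mu\in\langle C_\mu\otimes_{C\otimes_AB}C_{\mu'}\rangle\subset\langle C_{\mu'}\rangle.$$
Now apply $-\otimes_CM$, and use symmetry. ∎

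A *model* for $a\in J$ is an $A$-algebra map $\mu:B\to R^+$ with $\mu\equiv c_a\beta$. By §2.2 there is a model for which $\mu(x_{a,j})=t_j$ and every tuple $(\mu(x_{b,j}))_j$ is regular. Call such a model *normalized*.

A model makes $\mathbf O_i$ and $\mathbf R_i$ into $B$-algebras through $\pi_i\mu$. Define thick subcategories of $\mathrm{Mod}_B(\mathcal V)$ by
$$\mathcal D_i=\langle\mathbf R_i\rangle,\qquad\mathcal P_i=\langle\mathbf O_i\rangle,\qquad\mathcal N_i=\langle\mathbf R_i/\mathbf O_i\rangle,\qquad\mathcal L_i=\langle\mathbf O_i,\mathbf R_i\rangle.$$
The module $\mathbf R_{i-1}$ is the cone of $t_i$ on $\mathbf O_i$, and the fibre of $t_i$ on $\mathbf R_i/\mathbf O_i$. So we have a diagram of inclusions
$$\mathcal D_{i-1}\subset\mathcal P_i,\mathcal N_i\subset\mathcal L_i\supset\mathcal D_i\qquad(1\le i\le n).$$
Denote it by $(\mathcal C_v)$, where $v$ runs over its vertices. Denote by $(T_v)$ the diagram of the same shape
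$$T_{i-1}\subset T_i^+,T_i^-\subset T_i\supset T_i\qquad(1\le i\le n).$$
We call the vertices of $\mathcal D_0$ and $\mathcal D_n$ *bottom* and *top*.

**Proposition 8.**

(a) *The diagram $(\mathcal C_v)$ is independent of $a$ and $\mu$, and is functorial on $\mathcal X'$. The category $\mathcal D_n$ contains $\mathbf R$, with $B$ acting through $\beta$.*

(b) *Its $n$ squares are excisive.*

(c) *For all $a\in J$, $r\ge1$ and $M_1,\dots,M_r\in\mathcal C_v$, the object $M_1\otimes_{B_a}\cdots\otimes_{B_a}M_r$ of $\mathcal V$ lies in $T_v$.*

*Proof.* (a) For fixed $a$, Lemma 7 gives both independence of $\mu$ and the claim about $\mathbf R$.

Now let $\mu$ be normalized for $a$, and let $b\in J$. Let $\alpha$ be the regular automorphism with $\alpha(t_j)=\mu(x_{b,j})$. By Lemma 3(b), $\alpha\equiv c_ac_b^{-1}$. So $\mu'=\alpha^{-1}\mu$ takes values in $R^+$ and is congruent to $c_b\beta$. It is therefore a model for $b$. By Lemma 3(a), the automorphisms $\alpha_i$ identify the maps of $B$-algebras $\mathbf O_i\to\mathbf R_i$ defined by $\mu'$ with those defined by $\mu$. So the two diagrams coincide.

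Base change preserves models. So does restriction along $J'\to J$, if we take $a$ in the image of $J'$. Both operations then send generators to generators, which proves functoriality.

(b) Use a normalized model, and put $x=x_{a,i}$, which acts as $t_i$. By the definition of maps to an ind-object, and because $\mathrm{Hom}_B$ is a finite Koszul complex,
$$\mathrm{Hom}_B(\mathbf O_i,\mathbf R_i/\mathbf O_i)=\operatorname{colim}_m\mathrm{Hom}_B(\mathbf O_i,t_i^{-m}\mathbf O_i/\mathbf O_i).$$
Its homotopy groups are $x$-power torsion. The same then holds for $\mathrm{Hom}_B(M,M')$ for all $M\in\mathcal P_i$ and $M'\in\mathcal N_i$. So any map $M\to M'$ factors through the cone of some $x^m$ on $M$. That cone lies in $\mathcal D_{i-1}$, as one checks on the generator $\mathbf O_i$.

(c) Use a normalized model for $a$. It suffices to treat the generators $\mathbf O_i$, $\mathbf R_i$ and $\mathbf R_i/\mathbf O_i$. By the Koszul complex we may replace $B_a$ by its subring $A[t_1,\dots,t_i]$. Over this subring, Lemma 2 gives
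$$\mathbf O_i\otimes\mathbf O_i=\mathbf O_i,\qquad\mathbf O_i\otimes\mathbf R_i=\mathbf R_i\otimes\mathbf R_i=\mathbf R_i,\qquad(\mathbf R_i/\mathbf O_i)^{\otimes2}=(\mathbf R_i/\mathbf O_i)[1].$$
The claim follows. ∎

By (b) there is a natural iterated boundary map $\partial_{\mathcal C}:K(\mathcal D_n)\to\Sigma^nK(\mathcal D_0)$. Every natural map of diagrams of spectra $F_v:K(\mathcal C_v)\to K(T_v)$ satisfies
$$\partial_T\,F_{\rm top}\simeq F_{\rm bot}\,\partial_{\mathcal C}.\tag{1}$$
By (c) with $r=1$, forgetting the $B$-action gives one such map, which we call $U$. We now construct a second.

### 4.3. Localization to the diagonal

Let $\Delta:B^{\otimes p}\to B$ be multiplication, where tensor powers of rings are over $A$.

Let $\mathcal M_v$ be the category of $B$-modules whose underlying object lies in $T_v$, with trivial $\Sigma_p$-action.

Let $\mathcal S_v$ be the category of $B^{\otimes p}$-modules $M$ whose underlying object lies in $\mathcal V_n$ and which satisfy
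$$B_a\otimes_{B_a^{\otimes p}}M\in T_v\quad\text{for every }a\in J.$$
At the bottom vertex we impose instead the stronger condition $M\in T_0$. The group $\Sigma_p$ acts on $\mathcal S_v$ by permuting the factors of $B^{\otimes p}$.

Both categories are functorial in $v$ and on $\mathcal X'$. The external product, by Proposition 8(c), and restriction of scalars give natural equivariant functors
$$\mathcal C_v^{\otimes p}\xrightarrow{\ \boxtimes\ }\mathcal S_v\xleftarrow{\ \Delta_*\ }\mathcal M_v.$$

**Lemma 9.** *The map $\Delta_*:K^\Phi(\mathcal M_v)\to K^\Phi(\mathcal S_v)$ is an equivalence.*

*Proof.* We check this at each object of $\mathcal X'$ separately. Put $m=n|J|$. The functor $\Delta^*=B\otimes_{B^{\otimes p}}-$ sends $\mathcal S_v$ to $\mathcal M_v$, because $\Delta^*M$ is a Koszul complex on $B_a\otimes_{B_a^{\otimes p}}M$.

The module $B$ has the equivariant Koszul resolution $B^{\otimes p}\otimes\wedge^\bullet(H^{\oplus m})$. This gives the functor $\Delta_*\Delta^*$ a finite equivariant filtration with graded pieces $-\otimes\wedge^r(H^{\oplus m})[r]$. The Postnikov filtration of the bimodule $B\otimes_{B^{\otimes p}}B$ gives $\Delta^*\Delta_*$ a filtration with graded pieces of the same form.

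By additivity and Lemma 4, both composites act on $K^\Phi$ as the unit $p^m$. ∎

Define a natural map of diagrams by
$$\Psi_v:\ K(\mathcal C_v)\xrightarrow{\boxtimes P}K^\Phi(\mathcal S_v)\xrightarrow{\Delta_*^{-1}}K^\Phi(\mathcal M_v)=K(\mathcal M_v)\to K(T_v).$$
Naturality in $J$ holds because this definition inverts $\Delta_*$ and does not use $\Delta^*$.

At the bottom vertex, forgetting the module structure is an equivariant functor $\mathcal S_v\to T_0$. Its composite with $\Delta_*$ is the forgetful functor of $\mathcal M_v$. Its composite with $\boxtimes$ is the tensor product of the underlying perfect $A$-modules. Therefore
$$\Psi_{\rm bot}\simeq\psi\,U_{\rm bot}.\tag{2}$$

### 4.4. The top vertex

Let $u:\mathrm{Perf}(R)\to\mathcal D_n$ be the functor $M\mapsto M\otimes_R\mathbf R$.

**Proposition 10.** *Naturally on $\mathcal X'$, we have $\Psi_{\rm top}\,u(x)\simeq U_{\rm top}\,u(\theta^p(\Omega)^{-1}\psi x)$.*

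*Proof.* Put $Q=\Gamma(\mathbf R^{\otimes p})$, an ordinary ring, and let $\delta:Q\to R$ be multiplication. In any chart, Lemma 2 gives an equivariant equivalence
$$\mathbf R\simeq\mathbf R^{\otimes p}\otimes_{A[t]^{\otimes p}}A[t],\qquad A[t]=A[t_1,\dots,t_n].\tag{3}$$
Applying $\Gamma$ shows that $Q\otimes\wedge^\bullet(H^{\oplus n})$ is an equivariant Koszul resolution of $R$. So $\delta_*$ preserves perfect complexes, and $\delta_*\delta^*$ acts as $p^n$ on $K^\Phi(\mathrm{Perf}\,Q)$.

Let $\mathfrak a=\ker\delta$. For two tensor factors, Taylor expansion identifies the conormal module of the diagonal with $\Omega$, by $f\otimes1-1\otimes f\mapsto df$. For $p$ factors, the inclusions of pairs of factors then give a natural equivariant map
$$\Omega\otimes H\to\mathfrak a/\mathfrak a^2,\qquad df\otimes(e_r-e_s)\mapsto f^{(r)}-f^{(s)}.$$
Here the $e_r$ form the standard basis of $k^p$, and $f^{(r)}$ is $f$ placed in the $r$-th factor. By (3), this map takes a basis to a basis.

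Consequently the Postnikov filtration of the bimodule $R\otimes_QR$ has graded pieces $\wedge^r(\Omega\otimes H)[r]$. This filtration uses no chart. It commutes with base change, because its graded pieces do. Additivity and Lemma 4 now give a homotopy, natural on $\mathcal X$,
$$\delta^*\delta_*\simeq\theta^p(\Omega)\cdot(-)\quad\text{on }K^\Phi(\mathrm{Perf}\,R)=K(R).$$
At each object of $\mathcal X$ the module $\Omega$ is free, so this map is multiplication by $p^n$. Thus $\theta^p(\Omega)$ is invertible. Both composites of $\delta_*$ and $\delta^*$ are equivalences, so $\delta_*$ is an equivalence.

The external product $\boxtimes:\mathrm{Perf}(R)^{\otimes p}\to\mathrm{Perf}(Q)$ satisfies $\delta^*\boxtimes P=\psi$, by the definition of $\psi$. Hence
$$\delta_*^{-1}\boxtimes P\simeq\theta^p(\Omega)^{-1}\psi.\tag{4}$$

Finally, $\Gamma$ identifies $\langle\mathbf R^{\otimes p}\rangle\subset\mathrm{Mod}_{\mathbf R^{\otimes p}}(\mathcal V)$ with $\mathrm{Perf}(Q)$, and similarly for $\mathbf R$. Restriction of scalars along $\beta$ and $\beta^{\otimes p}$ therefore gives a natural equivariant commutative diagram
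$$\begin{array}{ccccc}
\mathrm{Perf}(R)^{\otimes p}&\xrightarrow{\boxtimes}&\mathrm{Perf}(Q)&\xleftarrow{\delta_*}&\mathrm{Perf}(R)\\
\downarrow&&\downarrow&&\downarrow\\
\mathcal D_n^{\otimes p}&\xrightarrow{\boxtimes}&\mathcal S_{\rm top}&\xleftarrow{\Delta_*}&\mathcal M_{\rm top}.
\end{array}$$
Together with (4), this proves the proposition. ∎

By definition, $I=\partial_TU_{\rm top}u$. Apply in turn Proposition 10, then (1) for $\Psi$, then (2), then (1) for $U$:
$$I(\theta^p(\Omega)^{-1}\psi x)\simeq\partial_T\Psi_{\rm top}u(x)\simeq\Psi_{\rm bot}\partial_{\mathcal C}u(x)\simeq\psi\,U_{\rm bot}\partial_{\mathcal C}u(x)\simeq\psi\,I(x).$$
Each homotopy is natural on $\mathcal X'$. By §4.1, Theorem A follows. ∎

## 5. Proofs of Theorems B and C

### Weights and characteristic classes

For a commutative $k$-algebra, each $K_m\otimes\mathbb Q$ is the direct sum of the eigenspaces of $\psi^p$ with eigenvalues $p^j$, $j\in\mathbb Z$. For $m\ge0$ see [Kr, So]. The case $m<0$ follows from the injections used in Lemma 6.

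Regard $K_{\mathbb Q}$ as a $\mathbb Q[z]$-module, with $z$ acting by $\psi$, and put
$$K^{(j)}=\mathrm{fib}\big(K_{\mathbb Q}\to K_{\mathbb Q}[(z-p^j)^{-1}]\big).$$
Then $K_{\mathbb Q}=\bigoplus_jK^{(j)}$ naturally. This primary decomposition is preserved by all $\mathbb Q[z]$-linear maps. It is compatible with products, because $\psi$ is multiplicative.

Approximation by Grassmannians [Ri] identifies the degree-zero $K_{\mathbb Q}$-cohomology of $\mathrm BGL_N\times\mathrm BGL_n$ over $k$ with the ring of rational power series in the Chern classes. On this ring, $\psi$ multiplies the part of degree $m$ by $p^m$. Pullback defines $\mathrm{Td}(\Theta)\in\pi_0\lim_{\mathcal X}K(R)_{\mathbb Q}$. It also identifies $\mathrm{ch}_m(\mathrm{Td}(\Theta)[E])$ with the usual polynomial $[\mathrm{ch}(E)\mathrm{Td}(\Theta)]_m$.

### Proof of Theorem B

Write $\mathrm{Td}=\mathrm{Td}(\Theta)$. In terms of the Chern roots $y_i$ of $\Theta$,
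$$\mathrm{Td}=\prod_i\frac{y_i}{1-\exp(-y_i)},\qquad\theta^p(\Omega)=\prod_i\frac{1-\exp(-py_i)}{1-\exp(-y_i)}.$$
Hence $\psi(\mathrm{Td}^{-1})=p^{-n}\,\theta^p(\Omega)\,\mathrm{Td}^{-1}$.

Put $I'(x)=I(\mathrm{Td}^{-1}x)$. Theorem A gives a natural homotopy $p^n\psi I'\simeq I'\psi$. This makes $I'$ a $\mathbb Q[z]$-linear map, with $z$ acting by $\psi$ on the source and by $p^n\psi$ on the target. So $I'$ is a direct sum of natural maps $I'_j:K^{(n+j)}(R)\to\Sigma^nK^{(j)}(A)$, and
$$\mathrm{ch}_jI(x)\simeq I'_j\,\mathrm{ch}_{n+j}(\mathrm{Td}\cdot x).$$
The weight-zero component of $\mathrm{Td}$ is $1$. Restricting this identity to $K^{(n+j)}(R)$ therefore shows that $I_j'=\mathrm{Res}$. ∎

### Proof of Theorem C

Choose $p$ invertible in $A$. We have $K_1(A)=A^\times$. There is a unique homotopy class $\det:K(A)_{\mathbb Q}\to\Sigma(A^\times\otimes\mathbb Q)$ inducing the identity on $\pi_1$, and it factors through $K^{(1)}(A)$. The determinantal class is, by definition, the composite
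$$\mathrm B\mathcal G\to\mathrm B\mathrm{Aut}_{T_n}(\mathbf R^N)\to\Omega^\infty K(T_n)\xrightarrow{\det\circ\partial_T}\Omega^\infty\Sigma^{n+1}(A^\times\otimes\mathbb Q).$$
Thus $[\mathrm{Det}]=\det\mathrm{ch}_1I(E)$.

The ring $R$ is local with nilpotent maximal ideal, so its negative K-groups vanish. For a local ring, $K_m\otimes\mathbb Q$ has weights at most $m$ [So, Théorème 1]. So $K^{(i)}(R)$ is $i$-connective. Projection to $\pi_i$ defines the characteristic classes in $H^i(\mathcal G,K_i(R)_{\mathbb Q})$, compatibly with products.

Consider the equivariant map
$$\det\circ\,\mathrm{Res}:K^{(n+1)}(R)\to\Sigma^{n+1}(A^\times\otimes\mathbb Q).$$
Its source is $(n+1)$-connective and its target is concentrated in degree $n+1$. So it is determined by its effect on $\pi_{n+1}$. By §2.1, that effect is the iterated boundary map $K_{n+1}(R)\to K_1(A)$, which is the K-theoretic definition of $\mathrm{CC}_n$ [GO1, BGW]. Theorem B with $j=1$ now gives the formula. ∎

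## 6. Proof of Theorem D

Now $A$ is a connective commutative dg $\mathbb Q$-algebra, $p=2$, and we use a single level of ind-pro objects. Polynomial rings over $A$ are free commutative $A$-algebras.

Put $\mathbf O=\mathbf o^{\otimes d}$, and write $t=(t_1,\dots,t_d)$. Let $\mathbf R\in\mathcal V_1$ be the finite Čech limit of the algebras $\mathbf O_U=\mathbf O[t_j^{-1}:j\in U]$, over nonempty $U\subset\{1,\dots,d\}$. Then $\Gamma(\mathbf O)=O:=A[[t]]$ and $\Gamma(\mathbf R)=R$. Moreover
$$\mathbf O\in T_1^+,\qquad\mathbf R/\mathbf O=(\mathbf r/\mathbf o)^{\otimes d}[1-d]\in T_1^-.$$
The one-variable case of Lemma 2 gives $\mathbf O_U\otimes_{A[t]}\mathbf O_V=\mathbf O_{U\cup V}$. So $\mathbf O$ and $\mathbf R$ are idempotent over $A[t]$.

By definition, $G(A)$ is the space of algebra automorphisms of $\mathbf R$. Define $\mathcal X$, $\mathcal X'$ and $I$ as before. Charts now form a space, which does not affect §4.1. The proofs in §§4–5 require four changes.

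**(i) Coordinate changes.** Base change to $\pi_0A$ gives a map $\epsilon:\pi_0R\to(\pi_0A)[[t]]=\pi_0O$, because $d\ge2$. It is a retraction of $\pi_0O\to\pi_0R$. An element $f\in\ker\epsilon$ vanishes in each $\pi_0O[t_j^{-1}]$. So $R[f^{-1}]=0$, and $f$ is nilpotent.

Let $g\in G(A)$. Over each residue field $\kappa$ of $\pi_0A$, it induces an automorphism of $\kappa[[t]]$. Hence the series $\epsilon g(t_j)$ have nilpotent constant terms and invertible linear part. Remove the constant terms, and call the resulting series $\varphi_j$.

The tuple $\varphi$ defines an automorphism $\alpha$ of $\mathbf O$ that preserves the augmentation $\mathbf O\to A$ and extends to $\mathbf R$. To see this, first work over the universal coefficient ring, which is a polynomial $\mathbb Q$-algebra with one determinant inverted. There $\varphi$ gives an automorphism of the pro-ring $\mathbf O$ preserving the ideal $(t)$, and hence an automorphism of its localization away from $(t)$. Then base change to $A$.

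We claim that $\alpha\equiv g$ on $\pi_0R$. Since $\ker\epsilon$ is nil, we may assume that $A$ is discrete. Taylor expansion, as in (∗), gives an endomorphism $\alpha'\equiv\alpha$ of $\mathbf O$ with $\alpha'(t_j)=g(t_j)$. By idempotence, $\alpha'$ and $g$ agree as maps $\mathbf O\to\mathbf R$. This proves the claim, which replaces Lemma 3.

**(ii) Lattice categories.** A model is now a map $\mu:B\to O$ with $\mu\equiv c_a\beta$ in $\pi_0R$. Use the diagram
$$\langle A\rangle\subset\langle\mathbf O\rangle,\langle\mathbf R/\mathbf O\rangle\subset\langle\mathbf O,\mathbf R\rangle\supset\langle\mathbf R\rangle.$$
The first inclusions come from the Koszul complex on $t_1,\dots,t_d$. Given (i), the proofs of Proposition 8(a) and (c) are unchanged.

For (b), the module $\mathbf R/\mathbf O$ is a formal colimit of shifts of $\mathbf O/(t_1^m,\dots,t_d^m)$. So every map from an object of $\langle\mathbf O\rangle$ to an object of $\langle\mathbf R/\mathbf O\rangle$ is killed by a power of each $x_{a,j}$. Factor it successively through the cones of powers of $x_{a,1},\dots,x_{a,d}$. The last cone lies in $\langle A\rangle$, so the square is excisive. Then §4.3 applies as written.

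**(iii) The self-intersection.** Equation (3) still holds, and so does the computation of $\delta_*\delta^*$, with $d$ in place of $n$. But $Q$ and $R$ are no longer discrete, so we must replace the Postnikov filtration.

An augmented commutative algebra over the $\mathbb Q$-algebra $R$ has a functorial multiplicative filtration by derived powers of its augmentation ideal. Its graded pieces are $\mathrm{Sym}^r_R(L)$, where $L$ is the module of derived indecomposables. On a free algebra it is the filtration by degree. See [KP] and [GKR, §5.4].

Apply this to $R\otimes_QR$, regarded as an $R$-algebra through its left factor. In a chart, (3) identifies it with $R\otimes\mathrm{Sym}(H^{\oplus d}[1])$, where $H$ is the sign representation. So the filtration is finite, and $C_2$ acts on $L$ by the sign. Thus $L=\Omega\otimes H[1]$ naturally, where $\Omega$ is the continuous cotangent module: the conormal module of the diagonal, free on the $dt_j$.

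The graded pieces are again $\wedge^r(\Omega\otimes H)[r]$. Both copies of $R$ act on them through the augmentation, and they commute with base change. Proposition 10 follows, and with it Theorem A.

**(iv) Weights.** The module $\Omega$ is free at each object of $\mathcal X$, so it descends naturally to $\tau_{\ge0}R$.

The primary decomposition of §5 holds for all connective commutative dg $\mathbb Q$-algebras. Indeed, their connective K-theory is left Kan extended from smooth algebras [EHKSY, Appendix A], and the decomposition passes to colimits. Their negative K-groups depend only on $\pi_0$ [BGT1, §9].

The proof of Theorem B therefore applies to $K(\tau_{\ge0}R)\to\Sigma K(A)$, with $p^d$ in place of $p^n$. ∎
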